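# Geo-neutrino results and the radiogenic heat of an Earth without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an upper limit on the heat production from Uranium and Thorium that holds for every distribution of these elements in the mantle and core. For detectors lying in one hemisphere, as all existing ones do, the largest power compatible with given signals is found in closed form. The KamLAND, Borexino, SNO+ and JUNO data give H(U+Th) < 142 TW at 99% confidence level, with an optimal geometrical factor. Earlier limits, such as the 162 TW of Fiorentini et al., assume spherical symmetry or a prescribed geometry. We also show that the limit for spherical models, now 47 TW, survives lateral heterogeneity of any amplitude if the harmonic degrees 1 to 7 are absent. Even exact rates from the present sites could not separate the Bulk Silicate Earth from all fully radiogenic models. One southern site would make this possible in principle.

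## I. Introduction

Antineutrinos from terrestrial radioactivity were proposed as a probe of the Earth by Eder and Marx [1] and studied in detail by Krauss et al. [2]. KamLAND reported the first measurement in 2005, with a bound H(U+Th) < 60 TW [3]. Fiorentini et al. [4] showed that this bound depended on a restricted family of models. Using the proximity argument of Ref. [5], they replaced it with 162 TW. Their least visible source is a spherical layer at the bottom of the mantle, and the core is left out. Signals have since been measured at four sites [6–9], and the same layer still serves as the extreme case in the conversion from signal to heat [7,10].

Lateral structure has been studied through specific models. Šrámek et al. [11] calculated the signal from reservoirs suggested by seismic tomography. Leyton and Dye [12] have recently combined the four sites. They find a signal of 14.8 ± 4.5 TNU for a uniform mantle, and they scan about 1.3 million heterogeneous configurations. (One TNU is one capture per $10^{32}$ protons per year.) A scan does not constrain the distributions it omits, and to our knowledge no limit valid for all distributions has been given.

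In this letter we derive such a limit and determine how much symmetry is needed to recover the usual one. Bounding a quantity over all models that fit the data is an established approach in geophysical inversion, see Parker [13]. The quadrature method of Sec. III is classical, and it has been applied to potentials of spherical designs by Boyvalenkov et al. and by Borodachov [14].

## II. The geo-neutrino signal and the heat from arbitrarily placed sources

We measure lengths in units of the Earth's radius, $R=6371$ km, and place the detectors at unit vectors $\mathbf x_i$. The contribution of the lithosphere is taken from geological models, with $H_{\rm LS}=6.9^{+1.6}_{-1.2}$ TW [10]. All remaining Uranium and Thorium will be called *deep*. Its power is $H_d={\rm H(U+Th)}-H_{\rm LS}$, and its signal at site $i$ is

$$
s_i=\beta H_d\,\langle L_i^{-2}\rangle ,\qquad L_i^2=1+r^2-2\,\mathbf x_i\cdot\mathbf y . \tag{1}
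$$

Here $\mathbf y$ is the source position and $r=|\mathbf y|$. The brackets denote the average over the deep sources, each weighted by the signal it would give at a fixed distance. With this weighting the local Th/U ratio is arbitrary, and $\beta$ depends only on the overall ratio.

We use the standard constants [7,15], given for U and Th in this order:

- antineutrino luminosities of 74.1 and 16.2, in units of $10^6\ {\rm kg^{-1}s^{-1}}$;
- heat productions of 98.5 and 26.3 μW/kg;
- signals of 12.8 and 4.04 TNU for a flux of $10^6\ {\rm cm^{-2}s^{-1}}$.

For Th/U = 3.9, a mean survival probability of 0.55 and $4\pi R^2=5.101\times10^{18}\ {\rm cm^2}$,

$$
\beta=\frac{0.55\,(12.8\times74.1+3.9\times4.04\times16.2)}{5.101\,(98.5+3.9\times26.3)}=0.645\ {\rm TNU/TW}. \tag{2}
$$

A smaller Th/U ratio raises $\beta$, so the upper limits below remain valid. The use of a mean survival probability fails only within a few hundred kilometres of a detector. There $L^{-2}>100$ and the probability exceeds 0.1, so these sources remain far more visible than the distant ones that set the limits.

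A uniform shell of radius $r$ has

$$
\langle L^{-2}\rangle=f(r)=\frac1{2r}\ln\frac{1+r}{1-r}=1+\frac{r^2}3+\frac{r^4}5+\dots \tag{3}
$$

The layer of Ref. [4] lies at $r=0.546$, where $f=1.122$, and gives 0.724 TNU/TW. Ref. [7] quotes 0.75 TNU/TW for this layer and 0.98 TNU/TW for a uniform mantle. In our slightly more conservative normalization the latter is 0.946 TNU/TW.

We now allow any distribution in the ball $r\le a$, where $a=1$ means no restriction. Let $\mathbf c=\langle\mathbf y\rangle$ be its centroid. For weights $\lambda_i\ge0$ with $\sum_i\lambda_i=1$, define $\mathbf v_\lambda=\sum_i\lambda_i\mathbf x_i$. *Every distribution satisfies*

$$
\beta H_d\sum_i\frac{\lambda_i}{s_i}\;\le\;1+\langle r^2\rangle-2\,\mathbf c\cdot\mathbf v_\lambda\;\le\;1+a^2+2a|\mathbf v_\lambda| . \tag{4}
$$

Indeed, the Cauchy–Schwarz inequality gives $\langle L_i^{-2}\rangle\langle L_i^2\rangle\ge1$, that is,

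$$
\frac{\beta H_d}{s_i}\le\langle L_i^2\rangle=1+\langle r^2\rangle-2\,\mathbf c\cdot\mathbf x_i . \tag{5}
$$

Summing with weights $\lambda_i$, and using $\langle r^2\rangle\le a^2$ and $|\mathbf c|\le a$, we obtain Eq. (4).

*If the detectors lie in one hemisphere, the largest deep power whose signals do not exceed given values $s_i>0$ is exactly*

$$
H_d^{\max}=\frac1\beta\,\max_{|\mathbf y|=a}\ \min_i\ s_iL_i^2(\mathbf y)
=\frac1\beta\,\min_\lambda\ \frac{1+a^2+2a|\mathbf v_\lambda|}{\sum_i\lambda_i/s_i}. \tag{6}
$$

To prove this, choose a unit vector $\mathbf e$ with $\mathbf e\cdot\mathbf x_i\ge0$ for all $i$. Given any distribution, move from its centroid along $-\mathbf e$ to the point $\mathbf y_*=\mathbf c-\tau\mathbf e$ with $\tau\ge0$ and $|\mathbf y_*|=a$. By Eq. (5),

$$
L_i^2(\mathbf y_*)=1+a^2-2\,\mathbf c\cdot\mathbf x_i+2\tau\,\mathbf e\cdot\mathbf x_i\ \ge\ \langle L_i^2\rangle\ \ge\ \langle L_i^{-2}\rangle^{-1}. \tag{7}
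$$

Collecting the whole power at $\mathbf y_*$ therefore increases none of the signals. It suffices to consider single point sources on the sphere $r=a$, which gives the first equality in Eq. (6).

For the second equality, consider $\sum_ip_is_i(1+a^2-2\,\mathbf c\cdot\mathbf x_i)$ for $|\mathbf c|\le a$ and probability vectors $p$. It is affine in each argument, so by the minimax theorem the maximum over $\mathbf c$ and the minimum over $p$ can be exchanged. Minimizing first gives the first expression, since the shift along $-\mathbf e$ moves the maximum to $|\mathbf c|=a$. Maximizing first gives the second, with $\lambda_i\propto p_is_i$.

For $a=1$, requiring the signals to equal the $s_i$ does not lower the bound. Take any power below $H_d^{\max}$ at the optimal point, so that every site has a deficit $\Delta_i>0$. Add a small source at depth $\delta$ under each detector. The response matrix of these sources is $\beta[\delta^{-2}I+O(1)]$, so the deficits are filled exactly by powers $\delta^2\Delta_i/\beta+O(\delta^4)$. These are positive for small $\delta$ and vanish with it. At a depth of 100 km, 0.01 TW already supplies about 26 TNU. The small heat cost of local anomalies was also noted in Ref. [12].

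For data with errors we need a linear form of Eq. (4). Let $\bar s=\sum_iw_is_i$ be a weighted mean of the signals. Since $(\sum_i\sqrt{\lambda_iw_i})^2\le\bar s\,\sum_i\lambda_i/s_i$, we have

$$
H_d\le D\,\frac{\bar s}{\beta},\qquad D=\frac{1+a^2+2a|\mathbf v_\lambda|}{\left(\sum_i\sqrt{\lambda_iw_i}\right)^2}. \tag{8}
$$

Table I lists the measurements and lithospheric predictions compiled in Ref. [12]. The error $\sigma_i$ relevant to an upper limit combines in quadrature the upward error of the measurement and the downward error of the prediction. We treat these errors as Gaussian and, as in Ref. [12], independent.

**Table I.** Sites and signals (in TNU). The weights are $w_i\propto\sigma_i^{-2}$.

| Site | $\mathbf x_i$ | Measured | Lithosphere | $s_i$ | $\sigma_i$ | $w_i$ |
|---|---|---|---|---|---|---|
| KamLAND | (−0.5914, 0.5455, 0.5938) | $30.7\pm4.5$ | $22.7^{+4.9}_{-4.1}$ | 8.0 | 6.09 | 0.539 |
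| Borexino | (0.7173, 0.1731, 0.6749) | $47.0^{+8.6}_{-8.1}$ | $25.9^{+4.9}_{-4.1}$ | 21.1 | 9.53 | 0.220 |
| SNO+ | (0.1054, −0.6806, 0.7250) | $48^{+14}_{-12}$ | $34.2^{+9.2}_{-5.3}$ | 13.8 | 14.97 | 0.089 |
| JUNO | (−0.3548, 0.8558, 0.3765) | $73\pm11$ | $41.2^{+4.6}_{-3.3}$ | 31.8 | 11.48 | 0.152 |

The mean is $\bar s=15.02\pm4.47$ TNU, in agreement with Ref. [12].

Choose $\lambda=(0.45,\,0.27,\,0.15,\,0.13)$. Then $|\mathbf v_\lambda|=0.6856$ and $\sum_i\sqrt{\lambda_iw_i}=0.9923$, so that $D=3.424$ for $a=1$.

This factor is optimal for the weights $w_i$ to better than 0.1%. A point source at $-\mathbf v_\lambda/|\mathbf v_\lambda|$, under the Drake Passage, has $L_i^2=(3.709,\,3.133,\,2.654,\,3.526)$ and hence $\beta H_d/\bar s=3.422$. Lowering it to a depth of 50 km changes this by less than 1%.

Adding the lithospheric power, with its error in quadrature, the one-sided 99% limit is

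$$
{\rm H(U+Th)}<\left[\,6.9+23.28\,D+2.326\sqrt{(6.93\,D)^2+1.6^2}\,\right]{\rm TW}. \tag{9}
$$

The weights $w_i$ depend only on the errors, and Eq. (8) holds for every distribution. The coverage is thus at least 99% wherever the sources are. With $D=3.424$,

$$
{\rm H(U+Th)}<142\ {\rm TW}\qquad\text{(any distribution in mantle and core).} \tag{10}
$$

This is below the 162 TW of Ref. [4], although both spherical symmetry and the absence of sources in the core have been dropped. The limit becomes 155 TW if the four lithospheric errors are fully correlated, which raises the error on $\bar s$ to 5.52 TNU. It becomes 148 TW if one instead takes the upper end of a two-sided 99% interval. The deep part scales as $1/\beta$. We have not included the dependence on alternative nuclear inputs, which Ref. [12] estimates at up to 18%.

A likelihood analysis could not do much better. With $\lambda=(0.6,\,0.2,\,0.2,\,0)$, put 119 TW at $-\mathbf v_\lambda/|\mathbf v_\lambda|$. The signals are $(20.5,\,26.0,\,27.2,\,22.4)$ TNU, and the last can be raised to 31.8 TNU by a negligible local source. This model has H(U+Th) = 126 TW and $\chi^2=5.3<2.326^2$, so it lies inside the 99% likelihood region.

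We can also apply Eq. (6) to the central values of Table I. For $\lambda=(0.86,\,0,\,0.14,\,0)$ and $\mathbf y=-\mathbf v_\lambda/|\mathbf v_\lambda|$, its two expressions both give 49.3 TW. Hence

$$
7\ {\rm TW}\le{\rm H(U+Th)}\le56\ {\rm TW}\qquad\text{(exact fits to the four central values).} \tag{11}
$$

This freedom matters for future experiments. Ref. [4] found that an accuracy of about 7 TNU separates the Bulk Silicate Earth (BSE), with H(U+Th) = 16 TW, from a fully radiogenic Earth, with 37 TW. A BSE with a uniform mantle has $H_d=9.1$ TW and $s_i=8.6$ TNU. A fully radiogenic Earth has $H_d=30.1$ TW, or $\beta H_d=19.4$ TNU.

If the latter power is placed under the South Pole, every site north of 10°N has $L^2>2.34$ and receives less than 8.3 TNU. Local sources can then fill the deficits. *For any finite set of sites north of 10°N, some fully radiogenic Earth reproduces the BSE rates exactly.* This includes the proposed sites at Jinping, Baksan and Hawaii.

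For the present sites an extended body is enough. All four satisfy $\mathbf e\cdot\mathbf x_i\ge0.570$, where $\mathbf e=(-0.1608,\,0.1723,\,0.9718)$. Spread the 30.1 TW uniformly over the region with $0.76\le r\le0.945$ that lies within 30° of $-\mathbf e$. Then $\langle r^2\rangle=0.741$ and $\mathbf c=-0.802\,\mathbf e$, so $\langle L_i^2\rangle>2.65$. Throughout the body, $1.70<L_i^2<3.79$. The function $1/x$ lies below its chord, and therefore

$$
s_i<19.4\times\frac{1.70+3.79-2.65}{1.70\times3.79}\ {\rm TNU}<8.6\ {\rm TNU}. \tag{12}
$$

The body has about 3% of the mass of the mantle and about 1.2 ppm of Uranium, an abundance similar to that of the continental crust. We do not propose it as a geological model, but rejecting it requires information beyond these geo-neutrino rates.

## III. The geo-neutrino signal and the low multipoles

The factor $D=3.42$ is almost four times the value $1/f(0.546)=0.891$ that applies to the models of Ref. [4]. Apart from sources in the core, nearly all of the difference comes from structure on the largest scales.

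We say that the degree $\ell$ is *absent* if at least one of the following holds for all orders $m$:

- the average of $Y_{\ell m}$ over the sources vanishes on each shell of radius $r>0$;
- the network satisfies $\sum_iw_iY_{\ell m}(\mathbf x_i)=0$.

*If the degrees $1,\dots,n$ are absent, then $H_d\le D_n\,\bar s/\beta$, with*

$$
D_1=2,\qquad D_2=\tfrac85,\qquad D_3=\tfrac43,\qquad D_5=\tfrac{12}{11},\qquad D_7=1 . \tag{13}
$$

*For $n=9$ and no sources in the core, one can take $D=1/1.118$.* Nothing is assumed about the higher degrees or the radial profile.

For the proof, fix a shell of radius $r>0$. (A source at the centre has $L=1$ and obeys Eq. (13) trivially.) Let $t$ be the cosine of the angle between a source on the shell and a detector chosen with probability $w_i$. By the addition theorem, the mean of the Legendre polynomial $P_\ell(t)$ is a sum of products of a source moment and a network moment. It vanishes for $1\le\ell\le n$. Every polynomial $p$ of degree at most $n$ therefore has mean $\frac12\int_{-1}^1p\,dt$.

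Write $L^{-2}=1/[2r(z-t)]$ with $z=(1+r^2)/2r\ge1$. Set $W(t)=P_k(t)^2$ for $n=2k-1$, and $W(t)=(1+t)(3t-1)^2$ for $n=2$. The function

$$
p(t)=\frac1{2r(z-t)}\left[1-\frac{W(t)}{W(z)}\right] \tag{14}
$$

is a polynomial of degree $n$, because the bracket vanishes at $t=z$. Since $W\ge0$ on $[-1,1]$ and $W(z)>0$, we have $p\le L^{-2}$, with equality at the zeros $t_j$ of $W$.

These zeros are the nodes of a quadrature for $dt/2$ that is exact to degree $n$ and has positive weights $\omega_j$. For odd $n$ it is the Gauss–Legendre rule. For $n=2$ the nodes are $-1$ and $1/3$, with weights $1/4$ and $3/4$. It follows that

$$
\sum_iw_i\langle L_i^{-2}\rangle_{\rm shell}\ \ge\ \frac12\int_{-1}^1p\,dt=\sum_j\frac{\omega_j}{1+r^2-2rt_j}\equiv g_n(r). \tag{15}
$$

It remains to minimize $g_n$ over $0\le r\le1$. The first two cases are immediate:

$$
g_1=\frac1{1+r^2}\ge\frac12,\qquad g_2=\frac1{4(1+r)^2}+\frac9{4(3-2r+3r^2)}\ge\frac1{16}+\frac9{16}=\frac58 . \tag{16}
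$$

For $n=2k-1$, we apply the quadrature to the polynomial $[P_k(z)-P_k(t)]/(z-t)$ and find

$$
g_{2k-1}=\frac1{4rP_k(z)}\int_{-1}^1\frac{P_k(z)-P_k(t)}{z-t}\,dt . \tag{17}
$$

With $u=r^2$, this gives

$$
\begin{aligned}
g_3&=\frac{3+3u}{3+2u+3u^2},\qquad
g_5=\frac{15+14u+15u^2}{15+9u+9u^2+15u^3},\\[4pt]
g_7&=\frac{105+95u+95u^2+105u^3}{105+60u+54u^2+60u^3+105u^4},\\[4pt]
g_9&=\frac{945+840u+814u^2+840u^3+945u^4}{945+525u+450u^2+450u^3+525u^4+945u^5}.
\end{aligned} \tag{18}
$$

Call the numerators $N_n$ and the denominators $M_n$. Then

$$
\begin{aligned}
4N_3-3M_3&=3+6u-9u^2,\\
12N_5-11M_5&=15+69u+81u^2-165u^3,\\
N_7-M_7&=35u+41u^2+45u^3-105u^4 .
\end{aligned} \tag{19}
$$

In each line only the highest power has a negative coefficient, and the sum of the coefficients is non-negative. All three polynomials are thus non-negative on $[0,1]$. Summing Eq. (15) over the shells proves Eq. (13).

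Finally, the coefficients of $N_9-1.118\,M_9$ change sign twice, so by Descartes' rule it has at most two positive zeros. It is negative at $u=0$ and for large $u$. It is positive at $u=0.298$ and $u=1$, where it equals 0.8 and 91. It is therefore positive between these two points, which cover the whole mantle. This completes the proof.

None of the constants in Eq. (13) can be reduced under the stated hypothesis. For $n\le5$, take a single detector and place fractions $\omega_j$ of the power on rings around its axis, at $t=t_j$ and $r\to1$. The degrees $1,\dots,n$ are then absent, and Eq. (15) is an equality. The value $D_7=1$ is attained for every network by a source at the centre.

Inserting these constants in Eq. (9) gives Table II. In particular,

$$
{\rm H(U+Th)}<47\ {\rm TW}\qquad\text{(degrees 1 to 7 absent, core included).} \tag{20}
$$

This is exactly the limit that full spherical symmetry would give. With the core excluded and the degrees 1 to 9 absent, the minimal signal of Ref. [4] is recovered within 0.4%.

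**Table II.** Upper limits at 99% confidence level from the data of Table I. The last two rows apply the assumptions of earlier analyses to the same data.

| Deep sources | $D$ | H(U+Th), TW |
|---|---|---|
| Arbitrary | 3.424 | 141.9 |
| Degree 1 absent | 2 | 85.9 |
| Degrees 1–2 absent | 8/5 | 70.2 |
| Degrees 1–3 absent | 4/3 | 59.8 |
| Degrees 1–5 absent | 12/11 | 50.3 |
| Degrees 1–7 absent | 1 | 46.7 |
| Degrees 1–9 absent, none in the core | 0.894 | 42.6 |
| Spherical, none in the core [4] | 0.891 | 42.5 |
| Uniform mantle [12] | 0.682 | 34.4 |

The real lower mantle has strong structure of degree 2, associated with the two roughly antipodal provinces under Africa and the Pacific [11]. For such models the useful statement is Eq. (4). Taking $\lambda=w$, for which $|\mathbf v_w|=0.743$, it allows

$$
D=1+\langle r^2\rangle+1.49\,|\mathbf c| . \tag{21}
$$

Only the centroid and the mean square radius of the sources enter. The limit of 86 TW thus requires only that the centroid be at the centre of the Earth.

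Low degrees can also be removed by the choice of sites, with no assumption on the sources. The proposed ANDES laboratory, at 30°15′S, 69°53′W [16], has $\mathbf x_{\rm A}=(0.2972,\,-0.8111,\,-0.5038)$. To the precision shown,

$$
\mathbf x_{\rm A}+1.014\,\mathbf x_{\rm JUNO}+0.072\,\mathbf x_{\rm Borexino}+0.101\,\mathbf x_{\rm SNO+}=0 . \tag{22}
$$

With weights proportional to these coefficients the degree 1 is absent, and $D=2$ holds for every distribution. Any fully radiogenic Earth then gives $\bar s\ge9.7$ TNU, above the 8.6 TNU of the uniform BSE. The two become distinguishable in principle, although the margin is well below present lithospheric errors.

Four equally weighted sites forming a regular tetrahedron remove the degrees 1 and 2, and raise the minimum to 12.1 TNU. Six sites forming a regular octahedron also remove the degree 3, and raise it to more than 14.5 TNU.

## IV. Concluding Remarks

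For detectors in one hemisphere, Eq. (6) gives the exact maximum of the radiogenic power over all distributions of deep Uranium and Thorium. With the published lithospheric models, present data imply H(U+Th) < 142 TW wherever these elements are located. The limit of 47 TW for spherical models needs only the absence of the first seven harmonic degrees.

Our results widen the validity of geo-neutrino limits, and they do not lower the value obtained for a uniform mantle. The general limit is three times the terrestrial heat flow. This reflects the data and the location of the detectors, since an explicit model with 126 TW is still allowed.

More exposure at the present sites will reduce the errors, but a geometrical factor of about three will remain. A detector at ANDES would bring it down to 2, and six well placed detectors to 4/3.
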